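\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{{}^t\!}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\LSC}{LSC}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[A Truncation Approach to Free Boundary Problems]
{A Truncation Approach to Free Boundary Problems of
Anisotropic Forced Mean Curvature Flow Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sato's theorem comparing the sub- and supersolutions of a free boundary problem for anisotropic forced mean curvature flow with the limit values of a deterministic game. After truncation at a constant height, all of these functions are sub- or supersolutions of one obstacle problem on a fixed domain. Both halves of the theorem then follow from one comparison principle, with no auxiliary games, no strategies and no regularity of the free boundary. On the fixed boundary itself the original statement needs a correction. We prove the corrected statement and show by examples that the correction is necessary.
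\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D_0\subset\R^n$ be an open set with compact boundary, $G\in C(\partial D_0)$ and $t\in(0,+\infty]$. This paper concerns the problem of finding an open set $D_t\supset\overline D_0$ and a function $U$ with
\begin{equation}\label{FBP}
\left\{
\begin{aligned}
F(DU,D^2U)&=1,\quad U<t &&\text{in } D_t\setminus\overline D_0,\\
U&=G &&\text{on }\partial D_0,\\
U(x)&\to t &&\text{as } x\to x_0\in\partial D_t .
\end{aligned}
\right.\tag{FBP$_t$}
\end{equation}
The operator is
\[
F(p,X)=-\tr\bigl(\tp\sigma(p)X\sigma(p)\bigr)+c(p)\qquad(p\ne0),
\]
where the $n\times m$ matrix $\sigma(p)$ and the number $c(p)\ge0$ are always subject to the following hypotheses.
\begin{itemize}
\item[(A1)] $\sigma$ and $c$ are positively homogeneous of degrees $0$ and $1$.
\item[(A2)] Both are Lipschitz continuous on the unit sphere.
\item[(A3)] Both are even.
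\item[(A4)] The image of $\sigma(p)$ is $p^\perp$.
\end{itemize}
We write $\hat p=p/|p|$. In the model case $\sigma(p)=I-\hat p\otimes\hat p$, the function $U$ is the arrival time of a front moving by mean curvature with the forcing term $c$.

First-order problems of this type go back to Bardi and Soravia \cite{BaSo}, and Soravia \cite{Sor} applied them to front propagation. Sato \cite{Sato} introduced \eqref{FBP} and represented its solutions by a game which extends that of Kohn and Serfaty \cite{KS}. Our purpose is to simplify the proof of his main theorem.

\medskip\noindent\textbf{Main results.}
Put $\Omega=\R^n\setminus\overline D_0$, and let $U^\varepsilon$ be the value function of Sato's game, recalled in Section 3. For $x\in\R^n\setminus D_0$ set
\[
\overline U(x)=\limsup_{\Omega\ni y\to x,\ \varepsilon\to0}U^\varepsilon(y),\qquad
\underline U(x)=\liminf_{\Omega\ni y\to x,\ \varepsilon\to0}U^\varepsilon(y).
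\]
Here, as in \cite{Sato}, these formulas presuppose that $\partial\Omega=\partial D_0$, and we keep this convention throughout. The notions of solution and the interior cone condition (A5) are given in Section 2.

\begin{thm}\label{thm:main}
Assume $(\mathrm A1)$--$(\mathrm A4)$, and let $\Omega$ satisfy $(\mathrm A5)$.
\begin{enumerate}
\item If $(D,W)$ is a subsolution of \eqref{FBP} and $W$ is continuous near $\partial D_0$, then $D\supset\{\underline U<t\}\cup D_0$ and
\[
W\le\underline U\ \text{ in }D\setminus\overline D_0,\qquad
\min\{W,G\}\le\underline U\ \text{ on }\partial D_0 .
\]
\item If $(\widetilde D,V)$ is a supersolution of \eqref{FBP} and $V$ is bounded below and continuous near $\partial D_0$, then $\widetilde D\subset\{\overline U<t\}\cup\overline D_0$ and
\[
\overline U\le V\ \text{ in }\widetilde D\setminus\overline D_0,\qquad
\overline U\le\max\{V,G\}\ \text{ on }\partial D_0 .
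\]
\end{enumerate}
\end{thm}

Since $\underline U\le\overline U$, and since $W$ and $V$ are continuous at $\partial D_0$, we recover \cite[Theorem 1.2]{Sato} at once.

\begin{thm}
For $(D,W)$ and $(\widetilde D,V)$ as in Theorem \ref{thm:main}, we have $\widetilde D\subset D$, and $W\le V$ on $\widetilde D\setminus D_0$.
\end{thm}

Theorem \ref{thm:main} differs from \cite[Theorem 1.1]{Sato} in two respects. First, the hypotheses are weaker. The domains may be unbounded, $W$ need not be bounded below, and neither regularity nor continuity is required near the free boundary. Second, the conclusions are the same off $\partial D_0$, but on $\partial D_0$ it is asserted in \cite{Sato} that
\begin{equation}\label{eq:false}
W\le\underline U,\qquad \overline U\le V,\qquad \overline U<t .
\end{equation}
We obtain these at the points where $W\le G$, $G\le V$ and $G\le V<t$, respectively. Without such restrictions each of the three inequalities can fail under the hypotheses of \cite{Sato}; see Section 4.2.

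The proof in \cite{Sato} passes to a discounted equation and introduces auxiliary games in $D\setminus\overline D_0$ and $\widetilde D\setminus\overline D_0$. These are compared with the original game through nearly optimal strategies, and part (1) needs in addition an infinite splicing of plays. We replace all of this by one observation: for $s<t$, the minima of $s$ with $W$, $V$, $\overline U$ and $\underline U$ are sub- or supersolutions of
\begin{equation}\label{OP}
\max\{F(Du,D^2u)-1,\ u-s\}=0\ \text{ in }\Omega,\qquad u=G\ \text{ on }\partial\Omega,
\tag{OP$_s$}
\end{equation}
a problem in which $D$ and $\widetilde D$ do not appear. So it suffices to prove comparison for \eqref{OP}. The only result we quote is the Crandall--Ishii lemma.

One step, Lemma \ref{lem:cone}, has no counterpart in \cite{Sato}. The Dirichlet comparison theorem used there, \cite[Theorem 2.5]{Sato}, assumes that the boundary values of the discontinuous function are limits of its interior values. This is not verified in \cite{Sato} for the limits of the games, and Example \ref{ex:one} shows that such limits can violate it. Lemma \ref{lem:cone} makes the assumption unnecessary.

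Several of our tools are borrowed. The truncation rests on the relabelling invariance of geometric equations \cite{CGG,ES}. Producing a strict subsolution by scaling is a device of \cite{I}. The shifted penalization in the proof of Theorem \ref{thm:comp} is that of Barles, Rouy and Souganidis \cite{BRS}, which develops an idea of Soner \cite{Son} and is also used in \cite{Sato}. Section 3 is the method of Barles and Souganidis \cite{BS}, with a shortened form of the consistency estimates of \cite{KS,Sato}. Lemma \ref{lem:cone} uses a barrier of Hopf type in doubled variables, in the spirit of \cite{IL}. A localization based on the strong maximum principle was used for generalized Dirichlet problems by Barles and Da Lio \cite{BD}. For other recent applications of deterministic games to geometric flows, see \cite{Misu,ST}.

\medskip\noindent\textbf{Organization.}
Section 2 treats the obstacle problem and Section 3 the game. Section 4 contains the proof of Theorem \ref{thm:main} and the examples.

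\section{Preliminaries}

By (A4), the kernel of $\tp\sigma(p)$ is $\R p$. Together with (A1), (A2) and compactness of the sphere, this gives a constant $L$ such that, for $p,q\ne0$ and $\xi\in\R^n$,
\begin{equation}\label{eq:L}
\begin{gathered}
|q|\,|\sigma(p)-\sigma(q)|\le L|p-q|,\qquad |c(p)-c(q)|\le L|p-q|,\\
|\xi-(\xi\cdot\hat p)\hat p|\le L\,|\tp\sigma(p)\xi| .
\end{gathered}
\end{equation}
Matrices carry the Hilbert--Schmidt norm. Using (A3) as well, we see that for every $p$, including $p=0$, the semicontinuous envelopes $F_*(p,X)$ and $F^*(p,X)$ are the minimum and the maximum of the set
\begin{equation}\label{eq:env}
\bigl\{-\tr\bigl(\tp\sigma(e)X\sigma(e)\bigr)+c(e)|p|\ \bigm|\ |e|=1,\ \tp\sigma(e)p=0\bigr\}.
\end{equation}
Hence, for $\phi\in C^2$ and smooth $\theta$ with $\theta'>0$,
\begin{equation}\label{eq:geom}
F_*\bigl(D(\theta\circ\phi),D^2(\theta\circ\phi)\bigr)=\theta'(\phi)\,F_*(D\phi,D^2\phi),
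\end{equation}
and likewise for $F^*$.

We write $F[w]\le\kappa$ at $x$ if $F_*(D\phi(x),D^2\phi(x))\le\kappa$ for every $\phi\in C^2$ such that $w-\phi$ has a local maximum at $x$ relative to the domain of $w$. We define $F[v]\ge1$ in the same way, with $F^*$ and local minima. As usual, it is enough to test strict extrema.

\begin{dfn}[\cite{Sato}]
Let $D\supset\overline D_0$ be open. Let $u:D\setminus D_0\to\R$ satisfy $u<t$ in $D\setminus\overline D_0$ and tend to $t$ at each point of $\partial D$.
\begin{enumerate}
\item $(D,u)$ is a \emph{subsolution} of \eqref{FBP} if $u$ is upper semicontinuous and $F[u]\le1$ holds in $D\setminus\overline D_0$ and at the points of $\partial D_0$ where $u>G$.
\item $(D,u)$ is a \emph{supersolution} of \eqref{FBP} if $u$ is lower semicontinuous and $F[u]\ge1$ holds in $D\setminus\overline D_0$ and at the points of $\partial D_0$ where $u<G$.
\end{enumerate}
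\end{dfn}

\begin{dfn}
Let $s\in\R$. A \emph{subsolution} of \eqref{OP} is a function $w\in\USC(\overline\Omega)$ with $w\le s$ and
\[
F[w]\le1\quad\text{on}\quad\Omega_w:=\Omega\cup\{x\in\partial\Omega\mid w(x)>G(x)\}.
\]
A \emph{supersolution} is a function $v\in\LSC(\overline\Omega)$, bounded below, with
\[
F[v]\ge1\quad\text{on}\quad\Omega^v:=\{v<s\}\cap\bigl(\Omega\cup\{x\in\partial\Omega\mid v(x)<G(x)\}\bigr).
\]
\end{dfn}

Note that if $x_j\to x\in\Omega_w$ and $w(x_j)\to w(x)$, then $x_j\in\Omega_w$ for large $j$. The same holds for $v$ and $\Omega^v$.

\begin{prop}\label{prop:trunc}
Let $s<t$, and let $(D,u)$ be a subsolution of \eqref{FBP} (resp., a supersolution which is bounded below). Then $u_s:=\min\{u,s\}$, extended by $s$ outside $D$, is a subsolution (resp., supersolution) of \eqref{OP}.
\end{prop}

\begin{proof}
Since $u\to t$ at $\partial D$, we have $u_s\equiv s$ near $\R^n\setminus D$, and there both claims are clear. At a point where $u_s<s$, a function touching $u_s$ from below also touches $u$ from below. This settles the case of supersolutions.

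For subsolutions, put $\theta_j(r)=-j^{-1}\log(e^{-jr}+e^{-js})$. Then $0<\theta_j'<1$, and $\theta_j\to\min\{\cdot,s\}$ uniformly. If $u_s-\phi$ has a strict local maximum at $x\in D\cap\Omega_{u_s}$, then $\theta_j(u)-\phi$ has local maxima at points $x_j\to x$ with $u_s(x_j)\to u_s(x)$. For large $j$ we have $x_j\in D\cap\Omega_{u_s}$, so $F[u]\le1$ at $x_j$. Testing $u$ with $\theta_j^{-1}(\phi+\text{const})$ and using \eqref{eq:geom}, we get $F_*(D\phi,D^2\phi)\le1$ at $x_j$, and hence at $x$.
\end{proof}

We turn to comparison, under the following condition on $\Omega$.
\begin{itemize}
\item[(A5)] For some $K,\lambda_0>0$ and some continuous vector field $\mathbf n$ on a neighborhood $\mathcal W$ of $\partial\Omega$, the ball $B(x-\lambda\mathbf n(x),K\lambda)$ lies in $\Omega$ whenever $x\in\overline\Omega\cap\mathcal W$ and $0<\lambda\le\lambda_0$.
\end{itemize}
In \cite{Sato} this is required of $D\setminus\overline D_0$ or $\widetilde D\setminus\overline D_0$. It then holds for $\Omega$, with $\mathcal W\cap D$ or $\mathcal W\cap\widetilde D$ in place of $\mathcal W$.

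\begin{thm}\label{thm:comp}
Assume $(\mathrm A1)$--$(\mathrm A5)$. Let $w$ be a subsolution and $v$ a supersolution of \eqref{OP}.
\begin{itemize}
\item[(a)] If $v$ is continuous at each point of $\partial\Omega$, then $w\le v$ in $\Omega$ and $w\le\max\{v,G\}$ on $\partial\Omega$.
\item[(b)] If $w$ is continuous at each point of $\partial\Omega$, then $w\le v$ in $\Omega$ and $\min\{w,G\}\le v$ on $\partial\Omega$.
\end{itemize}
\end{thm}

Fix a constant $g_0\le s$ with $g_0\le G$. It suffices to prove the theorem for $\kappa w+(1-\kappa)g_0$ with $0<\kappa<1$, and to let $\kappa\to1$. By \eqref{eq:geom}, we may therefore assume for the rest of this section that
\[
F[w]\le\kappa<1\quad\text{on }\Omega_w .
\]

\begin{lem}\label{lem:double}
Suppose that $w(x)-v(y)-\varphi(x,y)$ has a local maximum relative to $\overline\Omega\times\overline\Omega$ at a point of $\Omega_w\times\Omega^v$, near which $\varphi$ is $C^2$. If $p=D_x\varphi$ and $q=-D_y\varphi$ are nonzero at this point, then there
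\[
1-\kappa\le\tr\bigl(\tp\Sigma\,D^2\varphi\,\Sigma\bigr)+L|p-q|,\qquad
\Sigma:=\begin{pmatrix}\sigma(p)\\ \sigma(q)\end{pmatrix}.
\]
\end{lem}

\begin{proof}
The Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} states that at such a maximum point $(x,y)$, for each $\alpha>0$, there are symmetric matrices $X,Y$ with
\[
(p,X)\in\overline J^{2,+}_{\overline\Omega}w(x),\quad
(q,Y)\in\overline J^{2,-}_{\overline\Omega}v(y),\quad
\begin{pmatrix}X&O\\O&-Y\end{pmatrix}\le D^2\varphi+\alpha(D^2\varphi)^2 .
\]
By the note after the definition of $\Omega_w$ and $\Omega^v$, the differential inequalities pass to these limiting jets. Thus $1-\kappa\le F(q,Y)-F(p,X)$. Multiply the matrix inequality by $\tp\Sigma$ and $\Sigma$, take the trace and let $\alpha\to0$.
\end{proof}

The next lemma says that, where both equations hold, the two variables can be separated in any prescribed direction at no cost.

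\begin{lem}\label{lem:cone}
For $x_0\in\Omega_w\cap\Omega^v$ and $\nu\in\R^n$, there are $x_j,y_j\to x_0$ in $\overline\Omega$ and positive $\lambda_j\to0$ such that
\[
(x_j-y_j)/\lambda_j\to\nu,\qquad w(x_j)\to w(x_0),\qquad v(y_j)\to v(x_0).
\]
\end{lem}

\begin{proof}
The case $\nu=0$ is trivial, so we may take $|\nu|=1$ and $x_0=0$. If the lemma fails, then for some small $\delta>0$ the compact sets
\[
A_1=\{|x|\le\delta,\ w\ge w(0)-\delta\}\subset\Omega_w,\qquad
A_2=\{|y|\le\delta,\ v\le v(0)+\delta\}\subset\Omega^v
\]
satisfy
\begin{equation}\label{eq:gap}
|z|\ge\delta\quad\text{for all }x\in A_1,\ y\in A_2,\ \lambda>0,
\qquad\text{where } z:=\frac{x-y}\lambda-\nu .
\end{equation}
Choose $r\in(0,\delta)$ such that $w\le w(0)+\delta/2$ and $v\ge v(0)-\delta/2$ on $Q=\overline\Omega\cap\overline{B(0,r)}$. Applying \eqref{eq:gap} to the pairs $(x,0)$ and $(0,x)$, we see that $A_1\cap A_2$ meets the line $\R\nu$ only at $0$. So for large $a$ the function
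\[
f(x)=a|x'|^4,\qquad x':=x-(x\cdot\nu)\nu,
\]
exceeds $2\delta$ on $A_1\cap A_2\cap\partial B(0,r)$. Fix $k$ with $k(\delta/2L)^2\ge L^2+1$. For $0<\beta\le(\delta/2)^{k+1}$, let $\mu(\lambda)$ be the maximum of
\[
w(x)-v(y)-f(x)+\beta\max\{|z|,\delta/2\}^{-k}
\quad\text{over } x,y\in Q,\ |x-y|\le2\lambda .
\]
Comparing with the pair $(0,0)$, we find that $\mu$ is bounded and that every maximizer satisfies $x\in A_1$, $y\in A_2$ and $f(x)\le2\delta$.

\smallskip\noindent\textbf{Step 1.} \emph{Choice of $\lambda$.}
Take a sequence $\lambda\to0$ along which $\mu$ tends to its upper limit at $0$. We may assume that maximizers satisfy $x,y\to\bar x$ and $(x-y)/\lambda\to h$. Then $\bar x\in A_1\cap A_2$ and $f(\bar x)\le2\delta$, so $|\bar x|<r$. For $0<\tau<1$ the same pairs are admissible for $\mu(\lambda/\tau)$. Since $\mu(\lambda/\tau)\le\mu(\lambda)+o(1)$, it follows that $|\tau h-\nu|\ge|h-\nu|$. Letting $\tau\uparrow1$ in the squared inequality divided by $1-\tau$, we get $|h|^2\le h\cdot\nu$. Thus $|h|\le1$, and $\bar z=h-\nu$ satisfies
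\begin{equation}\label{eq:angle}
-\bar z\cdot\nu\ge|\bar z|^2\ge\delta|\bar z|>0 .
\end{equation}
In particular, for small $\lambda$ in our sequence, $(x,y)$ is a local maximum relative to $\overline\Omega\times\overline\Omega$.

\smallskip\noindent\textbf{Step 2.} \emph{The contradiction.}
We apply Lemma \ref{lem:double} to $\varphi=f(x)-\beta|z|^{-k}$, for which
\[
q=\beta k\lambda^{-1}|z|^{-k-2}z,\qquad p=q+Df(x).
\]
As $|q|\to\infty$, \eqref{eq:angle} gives $p\ne0$ and $|\hat p\cdot\nu|\ge\delta/2$ for small $\lambda$. Since $Df\perp\nu$, the component of $Df$ orthogonal to $p$ has length at least $\delta|Df|/2$. Put $Z=\sigma(p)-\sigma(q)$. From \eqref{eq:L} and $\tp\sigma(p)p=\tp\sigma(q)q=0$ we obtain
\[
|q||Z|\le L|Df|,\qquad |\tp Zq|=|\tp\sigma(p)Df|\ge\frac{\delta}{2L}|Df| .
\]
The Hessian of $-|z|^{-k}$ in $z$ is $k|z|^{-k-2}(I-(k+2)\hat q\otimes\hat q)$. By the choice of $k$,
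\begin{align*}
1-\kappa&\le\tr\bigl(\tp\sigma(p)D^2f\,\sigma(p)\bigr)+L|Df|
+\frac{|z|^k}{\beta k}\Bigl(|q|^2|Z|^2-(k+2)|\tp Zq|^2\Bigr)\\
&\le C|x'|^2-\frac{16a^2\delta^k}{\beta k}|x'|^6\le C'\sqrt\beta ,
\end{align*}
where $C$ and $C'$ do not depend on $\beta$. This is false for small $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
We first show that $\{v<s\}$ is bounded. Put $H=s-\inf v$, and suppose that $v(x_0)<s$ and $\overline{B(x_0,R)}\subset\Omega$. The function $v+H|x-x_0|^2/R^2$ is at least $s$ on $\partial B(x_0,R)$, so it has an interior minimum at a point where $v<s$. There $F[v]\ge1$ yields $1\le CH(R^{-1}+R^{-2})$. This bounds the distance from $x_0$ to the compact set $\partial\Omega$.

(a) Suppose, contrary to the claim, that $M:=\sup_{\Omega_w}(w-v)>0$. The sets
\[
\Gamma_1=\partial\Omega\cap\{v\le G-M/2\},\qquad \Gamma_2=\partial\Omega\cap\{v\ge G\}
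\]
are compact and disjoint. Choose $\chi\in C_c^\infty(\R^n;\R^n)$ with $|\chi+\mathbf n|<K/2$ on $\Gamma_1$ and $|\chi-\mathbf n|<K/2$ on $\Gamma_2$. On $\overline\Omega\times\overline\Omega$ put
\[
\Phi_\lambda(x,y)=w(x)-v(y)-\beta|z|^4,\qquad z=\frac{x-y}\lambda-\chi(x),\qquad\beta=H(2/K)^4 .
\]
Where $\Phi_\lambda>0$ we have $v(y)<s$ and $|z|<K/2$. Hence $\sup\Phi_\lambda$ is attained if it is positive.

\smallskip\noindent\textbf{Step 1.} \emph{We have $\limsup_{\lambda\to0}\sup\Phi_\lambda\ge M$.}
Let $x_0\in\Omega_w$ with $w(x_0)>v(x_0)$. If $x_0\in\Omega^v$, use the pairs given by Lemma \ref{lem:cone} for $\nu=\chi(x_0)$. Otherwise $x_0\in\Gamma_2$, and we use $x=x_0$ and $y=x_0-\lambda\chi(x_0)$, which lies in $\Omega$ by (A5). In both cases the values of $\Phi_\lambda$ tend to $w(x_0)-v(x_0)$.

So there are a sequence $\lambda\to0$ and maximum points $(x,y)\to(\bar x,\bar x)$ with $\Phi_\lambda(x,y)\ge M-o(1)$.

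\smallskip\noindent\textbf{Step 2.} \emph{Eventually $(x,y)\in\Omega_w\times\Omega^v$, and $w(x)-v(y)\le M+o(1)$.}
For $\bar x\in\Omega$ this follows from semicontinuity. Let $\bar x\in\partial\Omega$. If $\bar x\in\Gamma_1$, then $x\in B(y-\lambda\mathbf n(y),K\lambda)\subset\Omega$. If not, then $w(x)\ge v(\bar x)+M-o(1)\ge G(\bar x)+M/4$. Either way $x\in\Omega_w$. If $\bar x\in\Gamma_2$, then $y\in B(x-\lambda\mathbf n(x),K\lambda)\subset\Omega$. If not, then $v(y)\to v(\bar x)<G(\bar x)$. Either way $y\in\Omega^v$. Finally, $w(x)-v(y)=w(x)-v(x)+o(1)\le M+o(1)$.

\smallskip\noindent\textbf{Step 3.}
Steps 1 and 2 give $z\to0$. Also $z\ne0$, for otherwise testing $v$ at $y$ would give $1\le F^*(0,O)=0$. For $\varphi=\beta|z|^4$ we have
\[
q=4\beta\lambda^{-1}|z|^2z,\qquad p=q-\lambda\,\tp D\chi(x)\,q .
\]
Hence $p,q\ne0$, $|p-q|\le C|z|^3$ and $|\sigma(p)-\sigma(q)|\le C\lambda$. By the last bound, the first and second derivatives of $z$ in the direction of each column of $\Sigma$ are bounded uniformly in $\lambda$. Lemma \ref{lem:double} now gives $1-\kappa\le C|z|^2\to0$, a contradiction.

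(b) Repeat the argument with
\[
M=\sup_{\Omega^v}(w-v),\qquad\Gamma_1=\partial\Omega\cap\{w\le G\},\qquad\Gamma_2=\partial\Omega\cap\{w\ge G+M/2\}.
\]
In Step 1, a point $x_0\in\Omega^v\setminus\Omega_w$ lies in $\Gamma_1$, and we use the pair $(x_0+\lambda\chi(x_0),x_0)$. In Step 2, we have $w(x)\to w(\bar x)>G(\bar x)$ if $\bar x\notin\Gamma_1$, and $v(y)\le G(\bar x)-M/4$ if $\bar x\notin\Gamma_2$. Moreover $w(x)-v(y)=w(y)-v(y)+o(1)\le M+o(1)$. Step 3 is unchanged.
\end{proof}

\section{Game interpretation}

\subsection{The game setting}
In each round of the game of \cite{Sato}, the minimizing player selects $\mathbf a=(e,e',\omega^1,\dots,\omega^m)$, consisting of two unit vectors of $\R^n$ and an orthonormal basis of $\R^m$. The opponent answers with $\mathbf b\in\{\pm1\}^m$, and the position changes by
\[
\delta^\varepsilon(\mathbf a,\mathbf b)=\sqrt2\,\varepsilon\,\xi+\varepsilon^2c(e)e',\qquad
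\xi:=\sum_{i=1}^mb^i\sigma(e)\omega^i .
\]
A round costs $\varepsilon^2$, and play stops in $\overline D_0$ with the final cost $G$. Here $G$ is extended to a bounded continuous function on $\R^n$; only its values within $O(\varepsilon)$ of $\partial D_0$ matter. With
\[
S_\varepsilon\phi(x)=\inf_{\mathbf a}\max_{\mathbf b}\phi\bigl(x+\delta^\varepsilon(\mathbf a,\mathbf b)\bigr),
\]
the value function $U^\varepsilon:\R^n\to[\inf G,+\infty]$ is defined by
\begin{equation}\label{eq:DPP}
U^\varepsilon=\varepsilon^2+S_\varepsilon U^\varepsilon\ \text{ in }\Omega,\qquad U^\varepsilon=G\ \text{ on }\overline D_0 .
\end{equation}
As in \cite{Sato}, there is exactly one solution. Indeed, in terms of $e^{-U^\varepsilon}$, \eqref{eq:DPP} is the fixed point equation of a contraction, with ratio $e^{-\varepsilon^2}$, on the functions from $\R^n$ to $[0,e^{-\inf G}]$.

The operator $S_\varepsilon$ is monotone. It commutes with adding a constant and with taking the minimum with a constant. Therefore the uniformly bounded functions $u^\varepsilon=\min\{U^\varepsilon,s\}$ satisfy
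\begin{equation}\label{eq:DPPs}
u^\varepsilon=\min\{\varepsilon^2+S_\varepsilon u^\varepsilon,\ s\}\ \text{ in }\Omega,\qquad
u^\varepsilon=\min\{G,s\}\ \text{ on }\overline D_0 .
\end{equation}

\subsection{Limits of the value functions}

\begin{thm}\label{thm:game}
For every $s\in\R$, the function $\min\{\overline U,s\}$ is a subsolution and $\min\{\underline U,s\}$ is a supersolution of \eqref{OP}.
\end{thm}

The proof rests on the consistency of $S_\varepsilon$ with $F$.

\begin{lem}\label{lem:cons}
Let $\phi\in C^2$, $x_j\to x_0$ and $\varepsilon_j\to0$. Put $p=D\phi(x_0)$, $X=D^2\phi(x_0)$ and $\Delta_j=\varepsilon_j^{-2}(\phi-S_{\varepsilon_j}\phi)(x_j)$. Then
\[
F_*(p,X)\le\liminf\Delta_j\le\limsup\Delta_j\le F^*(p,X).
\]
\end{lem}

\begin{proof}
Let $p_j=D\phi(x_j)$. Uniformly in $\mathbf a$ and $\mathbf b$,
\begin{equation}\label{eq:taylor}
\frac{\phi(x_j+\delta^{\varepsilon_j})-\phi(x_j)}{\varepsilon_j^2}
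=\frac{\sqrt2}{\varepsilon_j}\,p_j\cdot\xi+X\xi\cdot\xi+c(e)\,p_j\cdot e'+o(1).
\end{equation}
Take $e=-e'$ with $p_j=|p_j|e$, and let the $\omega^i$ be eigenvectors of $\tp\sigma(e)X\sigma(e)$. For every $\mathbf b$ the right side is then $\tr(\tp\sigma(e)X\sigma(e))-c(e)|p_j|+o(1)$. So $\Delta_j\ge F_*(p_j,X)-o(1)$ by \eqref{eq:env}, which gives the first inequality.

Next let $\mathbf a_j$ attain $S_{\varepsilon_j}\phi(x_j)$. Pass to a subsequence which realizes $\limsup\Delta_j$ and along which the first components $e_j$ of $\mathbf a_j$ converge to some $e$. By the first part, \eqref{eq:taylor} is bounded above for $\mathbf a=\mathbf a_j$ and all $\mathbf b$. Hence $|\tp\sigma(e_j)p_j|\le\max_{\mathbf b}p_j\cdot\xi=O(\varepsilon_j)$, and so $\tp\sigma(e)p=0$. Bounding the maximum of \eqref{eq:taylor} over $\mathbf b$ from below by its average, we get
\[
-\Delta_j\ge\tr\bigl(\tp\sigma(e)X\sigma(e)\bigr)-c(e)|p|-o(1)\ge-F^*(p,X)-o(1).\qedhere
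\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:game}]
The function $w=\min\{\overline U,s\}$ is the upper half-relaxed limit of $u^\varepsilon|_\Omega$, so it is upper semicontinuous. Let $w-\phi$ have a strict local maximum, equal to $0$, at $x_0\in\Omega_w$, and let $B$ be a small ball about $x_0$. Take $\varepsilon_j\to0$ along which the upper limit $w(x_0)$ is realized, and $x_j\in B\cap\Omega$ with
\begin{equation}\label{eq:touch}
u^{\varepsilon_j}-\phi\le(u^{\varepsilon_j}-\phi)(x_j)+\varepsilon_j^3\quad\text{in }B\cap\Omega .
\end{equation}
By strictness, $x_j\to x_0$ and $(u^{\varepsilon_j}-\phi)(x_j)\to0$. For large $j$, \eqref{eq:touch} holds in all of $B$. Indeed, either $B\subset\Omega$, or $G(x_0)<\phi(x_0)$ and $u^{\varepsilon_j}-\phi$ is below a negative constant on $B\setminus\Omega$. Now \eqref{eq:DPPs} gives $\Delta_j\le1+\varepsilon_j$, and Lemma \ref{lem:cons} gives $F_*(D\phi,D^2\phi)\le1$ at $x_0$.

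For $v=\min\{\underline U,s\}$ and $x_0\in\Omega^v$, reverse the inequalities and the sign of $\varepsilon_j^3$. If $x_0\in\partial\Omega$, we use $\phi(x_0)<\min\{G(x_0),s\}$. Since $u^{\varepsilon_j}(x_j)\to v(x_0)<s$, the minimum in \eqref{eq:DPPs} at $x_j$ is attained by its first entry. Hence $\Delta_j\ge1-\varepsilon_j$, and $F^*(D\phi,D^2\phi)\ge1$ at $x_0$.
\end{proof}

\section{Comparison of solutions with the value of the game}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s<t$, and let $W_s$ and $V_s$ be the truncations from Proposition \ref{prop:trunc}.

(1) By Theorem \ref{thm:game}, we may apply Theorem \ref{thm:comp}(b) to $W_s$ and $\min\{\underline U,s\}$. Thus $W_s\le\underline U$ in $\Omega$ and $\min\{W_s,G\}\le\underline U$ on $\partial\Omega$. As $s\uparrow t$, the function $W_s$ tends to $t$ outside $D$. It tends to $W$ on $D\setminus D_0$, because $W\le t$ also on $\partial D_0$ by continuity. This proves (1).

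(2) Theorem \ref{thm:comp}(a) applies to $\min\{\overline U,s\}$ and $V_s$. Letting $s\uparrow t$, we get
\[
\min\{\overline U,t\}\le V<t\ \text{ in }\widetilde D\setminus\overline D_0,\qquad
\min\{\overline U,t\}\le\max\{V,G\}\ \text{ on }\partial D_0 .
\]
This proves (2), except at points of $\partial D_0$ where $\max\{V,G\}\ge t$. There are none if $t=\infty$, and we reduce to that case. For small $\rho>0$, continuity gives $t'<t$ such that $V<t'$ near the compact set $\{\dist(\cdot,D_0)=\rho\}$. Take a smooth bijection $\theta:(-\infty,t)\to\R$ with $\theta'\ge1$ which is the identity below $t'$, and replace $V$ by $\theta(V)$ where $\dist(\cdot,D_0)>\rho$. By \eqref{eq:geom}, the result is a supersolution of $(\mathrm{FBP}_\infty)$, and it equals $V$ near $\partial D_0$.
\end{proof}

\subsection{Examples on the fixed boundary}
The following examples are not needed for the proof. They satisfy all the hypotheses of \cite[Theorem 1.1]{Sato} and violate the three inequalities \eqref{eq:false} in turn. In each of them $n=m=2$ and $\sigma(p)=I-\hat p\otimes\hat p$, so that $F(p,X)=c(p)-X\tau\cdot\tau$ for a unit vector $\tau\perp p$.

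\begin{ex}\label{ex:one}
Let $D_0$ be a smooth, bounded, centrally symmetric convex domain of positive curvature which coincides with $\{x_2<-x_1^2/2+x_1^4\}$ near $0$. For $|\nu|=1$, let $c(\nu)$ be the curvature of $\partial D_0$ at the point with outer normal $\nu$. Put $d=\dist(\cdot,D_0)$, $\gamma=1/\max_{|\nu|=1}c(\nu)$ and
\[
G=0,\qquad D=\{d<1\},\qquad W=1+\gamma d,\qquad t=1+\gamma .
\]
Since $d$ is convex, $F(DW,D^2W)\le\gamma c(Dd)\le1$ in $D\setminus\overline D_0$. If $\phi$ touches $W$ from above at a point of $\partial D_0$ with outer normal $\nu$, then $D\phi=\alpha\nu$ with $\alpha\ge\gamma$. Differentiating twice along $\partial D_0$ gives $D^2\phi\,\tau\cdot\tau\ge\alpha c(\nu)$, so $F(D\phi,D^2\phi)\le0$. Thus $(D,W)$ is a subsolution.

From $(0,\varepsilon^4)\in\Omega$, the choice $e=-e'=(0,1)$ with the standard basis leads to the points $(\pm\sqrt2\varepsilon,\varepsilon^4-\varepsilon^2)$. Both lie in $D_0$, so $\underline U(0)=0<1=W(0)$. On the other hand, $\underline U\ge1$ in $\Omega$ by Theorem \ref{thm:main}. Hence $\underline U(0)$ is not a limit of interior values.
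\end{ex}

\begin{ex}
Let $c(p)=|p|$ and $\rho(x)=x_2-x_1^2/2-x_2^2/4$. For small $r>0$, let $\Omega$ be the bounded convex set $\{\rho>0,\ x_2<r\}$, and put
\[
\widetilde D=\R^2,\qquad t=1,\qquad V=-x_1^2-8\sqrt\rho,\qquad G=V+r-x_2 .
\]
We have $DV=-4\rho^{-1/2}P$ with $P=D\rho+(\sqrt\rho\,x_1/2,0)$, and $|P|^2\ge1-\rho+(\frac12-\sqrt\rho)x_1^2$. For small $r$ this gives $|P|\ge1-\rho+x_1^2/8$. Since $D\rho\cdot\tau=-\sqrt\rho\,x_1\tau_1/2$ and $-D^2\rho\le I$,
\[
F(DV,D^2V)\ge2\tau_1^2+\frac4{\sqrt\rho}\Bigl(|P|-1-\frac{x_1^2}8\Bigr)\ge2\tau_1^2-4\sqrt\rho\ge1\quad\text{in }\Omega .
\]
On the flat side of $\partial\Omega$ we have $V=G$. On the rest of $\partial\Omega$, no $C^2$ function touches $V$ from below. Thus $(\widetilde D,V)$ is a supersolution.

For any $\mathbf a$, the moves available from $0$ include $\zeta\pm\ell\tau$, where $|\zeta|=\varepsilon^2$, $|\tau|=1$ and $\sqrt2\varepsilon\le\ell\le2\varepsilon$. Put $\eta=|D\rho(\zeta)\cdot\tau|$. Then $|\tau_2|\le\eta+\varepsilon^2$ and $\rho(\zeta)\le\varepsilon^2-\varepsilon^4/4$, so for small $\varepsilon$
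\[
\min_\pm\rho(\zeta\pm\ell\tau)=\rho(\zeta)-\frac{\ell^2}2+\frac{\ell^2\tau_2^2}4-\ell\eta
\le-\frac{\varepsilon^4}4+2\varepsilon^6<0 .
\]
The maximizing player can therefore stop the game in one round from all points of $\Omega$ close enough to $0$. Hence $\overline U(0)\ge G(0)=r>0=V(0)$.
\end{ex}

\begin{ex}
Let $c=0$, $t<\infty$, $\Omega=B(0,1)$ and $x_0\in\partial\Omega$. Put $V=t-|x-x_0|^2/2$ and $G=V$. Then $(\R^2,V)$ is both a subsolution and a supersolution of \eqref{FBP}. Theorem \ref{thm:main}(1) gives $\overline U(x_0)\ge\underline U(x_0)\ge t$, so $x_0\notin\{\overline U<t\}\cup D_0$.
\end{ex}

\end{document}
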